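# A short proof of the Holmer–Lin theorem on the interaction of two NLS solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holmer and Lin described the attraction of two in-phase solitons, and the repulsion of two opposite-phase solitons, for the one-dimensional cubic Schrödinger equation. We give a short proof of their theorem, in which one conservation law replaces both their corrected approximate solution and their localized Lyapunov functional. We also correct a coefficient in their phase equation and lengthen the time interval in the repulsive case.

## 1. Introduction

### The theorem

Let $\phi=\operatorname{sech}$, $s=(-1)^\sigma\in\{1,-1\}$, $a_0\gg1$ and $h=e^{-a_0}$. Let $u$ solve

$$
iu_t+\tfrac12u_{xx}+|u|^2u=0,\qquad u(0,x)=\phi(x-a_0)+s\,\phi(x+a_0). \tag{1}
$$

For $z=(\mu,a,\theta,v)$ put

$$
\eta(x)=e^{i\theta+iv(x-a)/\mu}\,\mu\,\phi(\mu(x-a)),\qquad \tilde\eta(x)=s\,\eta(-x),\qquad U_z=\eta+\tilde\eta .
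$$

This $U_z$ is the function $u_z$ of [HL, Theorem 1.1]. Let $z_*=(\mu_*,a_*,\theta_*,v_*)$ be the solution, with $z_*(0)=(1,a_0,0,0)$, of

$$
\begin{aligned}
\dot a&=v, & \dot\mu&=s(8a-4)v\,e^{-2a},\\
\dot v&=-4s\,e^{-2a},\qquad & \dot\theta&=\tfrac12\mu^2+\tfrac12v^2\mu^{-2}+6s\,e^{-2a}.
\end{aligned}\tag{2}
$$

Explicitly, $\mu_*=1+4s(a_0h^2-a_*e^{-2a_*})$, and

$$
\begin{aligned}
a_*&=a_0+\log\cos 2ht, & v_*&=-2h\tan 2ht &&(s=1),\\
a_*&=a_0+\log\cosh 2ht,\quad & v_*&=2h\tanh 2ht &&(s=-1).
\end{aligned}
$$

**Theorem 1.** *There are absolute constants $C,\delta>0$ with the following property. Let $a_0\ge1/\delta$ and $T>0$, with $2hT<\pi/2$ if $s=1$. Put*

$$
\Lambda=a_0\,e^{|a_*(T)-a_0|}.
$$

*If $\Lambda\le h^{-\delta}$, then*

$$
\|u(t)-U_{z_*(t)}\|_{H^1}\le\Lambda^Ch^2\qquad(0\le t\le T).
$$

Holmer and Lin state the error as $h^{2-}$, for $T\sim h^{-1}$ when $s=1$ and $T\sim h^{-1}\log h^{-1}$ when $s=-1$. Their §6 makes this precise: for small $\varepsilon$, the error is $O(h^{2-c\varepsilon})$ as long as $t\le\varepsilon h^{-1}\log h^{-1}$ and $|v|\le h^{1-\varepsilon}$. In that range $\Lambda\le2a_0h^{-2\varepsilon}$, so Theorem 1 covers all of it.

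A short additional argument gives more in the repulsive case.

**Theorem 2.** *If $s=-1$, Theorem 1 also holds with $\Lambda=a_0+hT$.*

Consequently, for small $h$ the error is at most $h^2(\log h^{-1})^{C'}$ in each of these ranges:

- $s=1$ and $t\le\tau h^{-1}$, for any fixed $\tau<\pi/4$. At $\tau=\pi/4$ the solution of (2) blows up.
- $s=-1$ and $t\le\tau h^{-1}\log h^{-1}$, for any fixed $\tau$, however large.

### A necessary correction

The arXiv version of [HL] has $18$ where (2) has $6$. With $18$ the statement is false. Indeed, that choice changes $\theta_*$ by $12s\int_0^te^{-2a_*}=-3v_*$. At $t=\tau/h$, for any fixed $0<\tau<\pi/4$, Theorem 1 gives

$$
\|u-e^{-3iv_*}U_{z_*}\|_{L^2}=(6+o(1))\,|v_*|\qquad(h\to0),
$$

which is of order $h$ rather than $h^{2-}$.

The cause is a sign in [HL, Appendix A], where two contributions are combined as $12+6$ instead of $12-6$; see (16) below. Theorem 1 is therefore the Holmer–Lin theorem with this one forced correction.

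### Earlier work and what is new

The interaction law goes back to Karpman and Solov'ev [KS] and Gordon [G]. The only proof of the theorem that I know is the one in [HL]. Nguyen [N] and Moutinho [Mo] study related strong interactions for other solutions. Koch and Tataru [KT] prove uniform stability of exact multisolitons by iterated Bäcklund transforms. Deducing (2) from their theory would still require locating the nearby exact two-soliton to high accuracy.

The proof in [HL] has four parts:

1. modulation on an eight-dimensional manifold (§3);
2. a corrector to $U_z$, built by inverting the linearized operator twice in exponentially weighted spaces (§4);
3. a time-dependent Lyapunov functional with localized masses and momenta, differentiated along the corrected solution (§5);
4. interaction integrals evaluated by residues (Appendix A).

The proof of Theorem 1 below needs neither part 2 nor the functional of part 3. It uses four parameters and two elementary integrals, and it does not use integrability.

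The reason is the following. The remainder $w=u-U_z$ is driven by a force of size $h^2$. Integrating this force over a time $h^{-1}$ gives only $w=O(h)$, which is why [HL] removes it with a corrector. We instead expand the exactly conserved action $S(u)$ about $U_z$. The force then appears only at the final time. What remains is the change of $S(U_z)$, whose derivative carries a factor of the small velocity. This is identity (13).

The ingredients have precedents. The symplectic decomposition and Step 1 are standard [W, FGJS, HZ, HL], and are rederived here. Bounding the remainder by comparing the conserved energy with the energy of the parameters is an idea used for one soliton in a potential in [JFGS, HZ], and for kinks in [JKL]. Theorem 2 uses a monotone localized momentum, in the spirit of [MMT]. As I recall, its half-line form for odd solutions also appears in [Mo].

## 2. Set-up

### Notation

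We write $\|\cdot\|$ for the $H^1$ norm, $\|\cdot\|_p$ for the $L^p$ norm, and $\langle p,q\rangle=\operatorname{Re}\int p\bar q$. The same pairing over $x>0$ is $\langle p,q\rangle_+$. Indices $j,k$ run over $\mu,a,\theta,v$.

Constants $c,C>0$ are absolute, and in particular independent of $\delta$. We write $X\lessapprox Y$, or $X=O^*(Y)$, if $|X|\le\Lambda^CY$. We write $o(1)$ for a quantity that tends to zero uniformly as $\delta\to0$. Since $\Lambda\le h^{-\delta}$ and $h\le e^{-1/\delta}$, we have $O^*(h)=o(1)$. The number $\delta$ is fixed last.

Let $f(u)=|u|^2u$. Its real derivative $f'(p)q=2|p|^2q+p^2\bar q$ is symmetric for $\langle\cdot,\cdot\rangle$. The energy and the action are

$$
H(u)=\tfrac14\|u_x\|_2^2-\tfrac14\|u\|_4^4,\qquad S(u)=H(u)+\tfrac14\|u\|_2^2 .
$$

Equation (1) reads $iu_t=H'(u)=-\frac12u_{xx}-f(u)$. Also

$$
\langle S''(p)g,g\rangle=\tfrac12\|g\|^2-\langle f'(p)g,g\rangle .
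$$

### Two classical facts

These are the only results we quote. Both are also used in [HL].

**(A)** [C] The solution $u$ is global and lies in $C(\mathbb R;H^3)\cap C^1(\mathbb R;H^1)$. It conserves mass and energy, hence $S$. By uniqueness, $u(t,-x)=s\,u(t,x)$.

**(B)** ([W]; see also [HZ, Proposition 4.1].) If $g\in H^1$ is orthogonal for $\langle\cdot,\cdot\rangle$ to $\phi$, $x\phi$, $i\phi'$ and $i(x\phi)'$, then $\langle S''(\phi)g,g\rangle\ge c\|g\|^2$.

Up to sign, these four functions are the $i\partial_j\eta$ at $z=(1,0,0,0)$.

### Exact identities

A single soliton $\eta$ solves the equation when

$$
\dot z=b(z):=\bigl(0,\ v/\mu,\ \tfrac12\mu^2+\tfrac12v^2\mu^{-2},\ 0\bigr).
$$

That is, $H'(\eta)=i\sum_kb_k\partial_k\eta$, and likewise for $\tilde\eta$. Expanding the cubic term, we get for $U=U_z$

$$
H'(U)=i\sum_kb_k\partial_kU-F,\qquad F=f'(\eta)\tilde\eta+f'(\tilde\eta)\eta. \tag{3}
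$$

The antisymmetric matrix $\omega_{kj}=\langle i\partial_k\eta,\partial_j\eta\rangle$ is constant. Differentiating $\frac12\|\eta\|_2^2=\mu$ and $\frac12\langle-i\eta_x,\eta\rangle=v$ gives $\omega_{j\theta}=\partial_j\mu$ and $\omega_{aj}=\partial_jv$. Also $\omega_{\mu v}=0$, since its integrand is odd in $x-a$. So the only nonzero entries are

$$
\omega_{\mu\theta}=\omega_{av}=1,\qquad \omega_{\theta\mu}=\omega_{va}=-1 .
$$

### The bootstrap

We write $u(t)=U_{z(t)}+w(t)$, with $z(0)=z_*(0)$ and $w(0)=0$, and choose $z(t)$ so that

$$
\langle w,i\partial_jU\rangle=0\quad\text{for all }j. \tag{4}
$$

Put

$$
d(t)=\|w\|+|a-a_*|+|\theta-\theta_*|+h^{-1}\bigl(|\mu-\mu_*|+|v-v_*|\bigr).
$$

Whenever $d\le h$, the explicit formulas for $z_*$ give

$$
T\lessapprox h^{-1},\qquad a_0/2\le a\lessapprox1,\qquad e^{-a}+|v|\lessapprox h,\qquad|\mu-1|\lessapprox h^2. \tag{5}
$$

For multi-indices $|\alpha|\le2$ we have $|\partial_z^\alpha\eta|\le C(1+|x-a|)^2e^{-\mu|x-a|}$. Since $|x-a|+|x+a|=2\max(a,|x|)$, it follows that

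$$
\|\partial_z^\alpha\eta\;\partial_z^\beta\tilde\eta\|_{L^1\cap L^\infty}\le Ca^5e^{-2\mu a}\lessapprox h^2\qquad(|\alpha|,|\beta|\le2). \tag{6}
$$

In particular,

$$
\|F\|_2+\|\partial_jF\|_2\lessapprox h^2,\qquad \langle i\partial_kU,\partial_jU\rangle=2\omega_{kj}+O^*(h^2). \tag{7}
$$

**Claim.** *Suppose a $C^1$ path $z(t)$ satisfies (4) and $d\le h$ on $[0,t_1]\subset[0,T]$. Then $d\lessapprox h^2$ on $[0,t_1]$.*

The Claim implies Theorem 1. By (7), the Jacobian of $z\mapsto(\langle u-U_z,i\partial_jU_z\rangle)_j$ is $2\omega+o(1)$ when $d\le h$. So the implicit function theorem defines $z(t)$ near $t=0$ and continues it, with bounded derivative, as long as $d\le h$. For small $\delta$ the Claim improves $d\le h$ to $d\le h/2$, so the path reaches $t=T$. Finally,

$$
\|u-U_{z_*}\|\le\|w\|+C|z-z_*|\lessapprox h^2 .
$$

## 3. Proof of the Claim

### Step 1. The modulation identity

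Put $m=\dot z-b(z)$. By (3), the amount by which $U$ fails to solve the equation is

$$
E:=iU_t-H'(U)=i\sum_km_k\partial_kU+F. \tag{8}
$$

The remainder satisfies

$$
iw_t=H''(U)w-N-E,\qquad N=f(U+w)-f(U)-f'(U)w, \tag{9}
$$

and $\|N\|_1\le C\|w\|^2$.

Differentiating (4) in time gives

$$
\langle iw_t,\partial_jU\rangle=\Big\langle w,\ i\sum_k\dot z_k\partial_k\partial_jU\Big\rangle .
$$

Now differentiate (3) in $z_j$ and pair with $w$. The terms containing $\partial_jb_k$ vanish by (4), so

$$
\langle H''(U)w,\partial_jU\rangle=\Big\langle w,\ i\sum_kb_k\partial_k\partial_jU-\partial_jF\Big\rangle .
$$

Subtracting and using (9),

$$
\langle E+N,\partial_jU\rangle=-\Big\langle w,\ \partial_jF+i\sum_km_k\partial_k\partial_jU\Big\rangle .
$$

By (7), (8) and $\|w\|\le h$, this says that $\sum_km_k(2\omega_{kj}+o(1))=O^*(h^2)$. Hence $|m|\lessapprox h^2$. Substituting back, we obtain

$$
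|m|+\|E\|_2\lessapprox h^2,\qquad\langle E,\partial_jU\rangle=-\langle N,\partial_jU\rangle+O^*(h^2\|w\|). \tag{10}
$$

### Step 2. Coercivity

We show that

$$
\langle S''(U)w,w\rangle\ge c\|w\|^2. \tag{11}
$$

Let $\eta^\circ$ and $\partial_j\eta^\circ$ be the values of $\eta$ and $\partial_j\eta$ at $(1,a,\theta,0)$. Translate and rotate (B), and apply it to an arbitrary $g\in H^1$ minus its $L^2$ projection onto the span of the $i\partial_j\eta^\circ$. By Cauchy–Schwarz, there is an absolute $\kappa\in(0,\frac12)$ such that

$$
\langle f'(\eta^\circ)g,g\rangle\le(\tfrac12-\kappa)\|g\|^2+C\sum_j\langle g,i\partial_j\eta^\circ\rangle^2 . \tag{12}
$$

Take $g=\chi w$, where $\chi=0$ for $x\le0$, $\chi=2x/a$ on $[0,a/2]$, and $\chi=1$ for $x\ge a/2$. Both $U$ and $w$ have parity $s$, which gives three facts.

- We have $2\|g\|^2\le(1+2/a)^2\|w\|^2$.
- Condition (4) is equivalent to $\langle w,i\partial_j\eta\rangle=0$. Since $\|\chi\partial_j\eta^\circ-\partial_j\eta\|_2=o(1)$, it follows that $\langle g,i\partial_j\eta^\circ\rangle=o(1)\|w\|$.
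- Since $U-\chi\eta^\circ=o(1)$ uniformly on $x>0$,
$$
\langle f'(U)w,w\rangle=2\langle f'(U)w,w\rangle_+=2\langle f'(\eta^\circ)g,g\rangle+o(1)\|w\|^2 .
$$

With (12) these give $\langle f'(U)w,w\rangle\le(\frac12-\kappa+o(1))\|w\|^2$, which proves (11).

### Step 3. Conservation of the action bounds the remainder

Remove the fast phase rotation from $U_t$ by setting

$$
V=U_t-\tfrac i2U=\sum_j\zeta_j\partial_jU,\qquad \zeta=\dot z-(0,0,\tfrac12,0).
$$

By (5), (10) and $d\le h$, we have $\zeta=(0,v_*,0,0)+O^*(h^2)$. The definition of $E$ gives $S'(U)=iV-E$.

Now $\langle iV,w\rangle=0$ by (4). Also $\langle iV,V\rangle=0$, and $\langle S'(U),iU\rangle=0$ by phase invariance. We obtain two exact identities:

$$
\langle S'(U),w\rangle=-\langle E,w\rangle,\qquad \frac{d}{dt}S(U)=\langle S'(U),V\rangle=-\sum_j\zeta_j\langle E,\partial_jU\rangle. \tag{13}
$$

Let $W=\max_{[0,t_1]}\|w\|\le h$. By (10) and (13),

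$$
\langle S'(U),w\rangle=O^*(h^2W),\qquad\frac{d}{dt}S(U)=v_*\langle N,\partial_aU\rangle+O^*(h^3W).
$$

Since $w(0)=0$ and $S(u)$ is conserved, Taylor's formula gives

$$
S(U(0))-S(U(t))=S(U+w)-S(U)=\langle S'(U),w\rangle+\tfrac12\langle S''(U)w,w\rangle+O(\|w\|^3).
$$

Combining the last two displays with (11) and $T\lessapprox h^{-1}$,

$$
c\|w(t)\|^2\le-\int_0^tv_*\langle N,\partial_aU\rangle\,dt'+\Lambda^Ch^2W. \tag{14}
$$

Here $|\langle N,\partial_aU\rangle|\le C\|w\|^2$. Since $v_*$ does not change sign,

$$
\int_0^T|v_*|\,dt=|a_*(T)-a_0|\le\log\Lambda .
$$

Gronwall's inequality therefore gives $W^2\lessapprox h^2W$, that is,

$$
W\lessapprox h^2. \tag{15}
$$

### Step 4. The equations of motion

By (10) and (15), $\langle E,\partial_jU\rangle=O^*(h^4)$. By parity and (6),

$$
\langle F,\partial_jU\rangle=2\langle F,\partial_j\eta\rangle=2I_j+O^*(h^4),\qquad I_j:=\langle\partial_jf(\eta),\tilde\eta\rangle .
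$$

Indeed, the discarded term $\langle f'(\tilde\eta)\eta,\partial_j\eta\rangle$ contains two products of the form (6). Pairing (8) with $\partial_jU$ now gives $\sum_km_k\omega_{kj}=-I_j+O^*(h^4)$, or

$$
(m_\mu,m_a,m_\theta,m_v)=(-I_\theta,\,-I_v,\,I_\mu,\,I_a)+O^*(h^4).
$$

We compute $I_j$ modulo $O^*(h^4)$. By (6), $\partial_\mu I_j=O^*(h^2)$ between $\mu$ and $1$, so we may set $\mu=1$. Then, with $y=x-a$,

$$
I_j=s\operatorname{Re}\int\phi(y+2a)\,e^{2iv(y+a)}g_j(y)\,dy,
$$

where

$$
g_\theta=i\phi^3,\qquad g_v=iy\phi^3,\qquad g_a=-(\phi^3)'-iv\phi^3,\qquad g_\mu=3\phi^3+y(\phi^3)'-ivy\phi^3 .
$$

We have $|g_j|\le C(1+|y|)e^{-3|y|}$. For every real $r$,

$$
0\le2e^{-r}-\phi(r)=e^{-2r}\phi(r)\le e^{-2r}.
$$

So we may replace $\phi(y+2a)$ by $2e^{-2a}e^{-y}$, and then $e^{2iv(y+a)}$ by $1+2iv(y+a)$. Each replacement costs $O^*(h^4)$, as does dropping the remaining terms that contain $v^2$.

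The two integrals we need are

$$
\int e^{-y}\phi^3=\int\phi^2=2,\qquad\int ye^{-y}\phi^3=-\int y\sinh y\,\phi^3=\tfrac12\int y(\phi^2)'=-1 .
$$

Integration by parts then gives $\int e^{-y}(\phi^3)'=2$ and $\int ye^{-y}(\phi^3)'=-3$. Hence, modulo $O^*(h^4)$,

$$
\begin{aligned}
I_\theta&=-s(8a-4)ve^{-2a},\qquad & I_v&=O^*(h^3),\\
I_a&=-4se^{-2a}, & I_\mu&=(12-6)se^{-2a}.
\end{aligned}\tag{16}
$$

Since $\dot z=b+m$ and $v/\mu=v+O^*(h^3)$, the path $z$ solves (2) up to errors. The error is $O^*(h^3)$ in the equation for $a$, and $O^*(h^4)$ in the other three.

### Step 5. Comparison with $z_*$

Let $\ell(t)=h^{-1}\cos2ht$ if $s=1$, and $\ell(t)=h^{-1}+t$ if $s=-1$. The explicit formulas give

$$
\dot\ell\le1,\qquad\ell e^{-a_*}\le2,\qquad\ell\lessapprox h^{-1},\qquad\ell^{-1}\lessapprox h,\qquad\int_0^T\frac{dt}{\ell}\le\log\Lambda . \tag{17}
$$

The Lipschitz function $Y=|a-a_*|+\ell|v-v_*|$ vanishes at $t=0$. By Step 4, almost everywhere,

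$$
\dot Y\le2|v-v_*|+C\ell e^{-2a_*}|a-a_*|+O^*(h^3)\le\frac{C}{\ell}\,Y+O^*(h^3).
$$

Gronwall's inequality gives $Y\lessapprox h^2$. Thus $|a-a_*|\lessapprox h^2$ and $|v-v_*|\lessapprox h^3$.

It follows that $\dot\mu-\dot\mu_*=O^*(h^4)$, so $|\mu-\mu_*|\lessapprox h^3$. In turn $\dot\theta-\dot\theta_*=O^*(h^3)$, so $|\theta-\theta_*|\lessapprox h^2$. Together with (15), this proves the Claim and Theorem 1. ∎

## 4. Longer times in the repulsive case

We prove Theorem 2. Let $s=-1$ and $\Lambda=a_0+hT$. The bounds (5) and (17) still hold. The definition of $\Lambda$ was used in only one other place, the passage from (14) to (15). We replace that passage by a sign argument.

Now $w$ is odd, so $w(t,0)=0$. Let

$$
Q=\operatorname{Im}\int_0^\infty\bar w\,w_x\,dx,\qquad\text{so that}\qquad |Q|\le W^2 .
$$

By (9) and integration by parts,

$$
\dot Q=2\langle iw_t,w_x\rangle_+=\tfrac12|w_x(t,0)|^2-2\langle f(U+w)-f(U),w_x\rangle_+-2\langle E,w_x\rangle_+ .
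$$

The function $\frac14|U+w|^4-\frac14|U|^4-\operatorname{Re}(f(U)\bar w)$ vanishes at $x=0$ and at infinity. Integrating its $x$-derivative gives

$$
\langle f(U+w)-f(U),w_x\rangle_+=-\langle N,U_x\rangle_+ .
$$

On $x>0$ we have $U_x+\partial_aU=2\tilde\eta_x=O^*(h)$ uniformly. By parity, then,

$$
2\langle N,U_x\rangle_+=-\langle N,\partial_aU\rangle+O^*(hW^2).
$$

Drop the nonnegative boundary term in $\dot Q$, and use $\|E\|_2\lessapprox h^2$ and $W\le h$. This gives

$$
-\langle N,\partial_aU\rangle\le\dot Q+O^*(h^2W).
$$

The function $v_*$ is increasing, with $0\le v_*\le2h$. Multiplying by $v_*$ and integrating by parts in time,

$$
-\int_0^tv_*\langle N,\partial_aU\rangle\,dt'\le v_*(t)Q(t)-\int_0^t\dot v_*Q\,dt'+O^*(h^2W)\le4hW^2+O^*(h^2W).
$$

Since $W\le h$, inequality (14) again gives $W^2\lessapprox h^2W$, which is (15). Steps 4 and 5 are unchanged. ∎

## References

- [C] T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, AMS, 2003.
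- [FGJS] J. Fröhlich, S. Gustafson, B. L. G. Jonsson, I. M. Sigal, Solitary wave dynamics in an external potential, *Comm. Math. Phys.* 250 (2004), 613–642.
- [G] J. P. Gordon, Interaction forces among solitons in optical fibers, *Opt. Lett.* 8 (1983), 596–598.
- [HL] J. Holmer, Q. Lin, Phase-driven interaction of widely separated nonlinear Schrödinger solitons, arXiv:1108.4859. All statements about [HL] refer to this version.
- [HZ] J. Holmer, M. Zworski, Slow soliton interaction with delta impurities, *J. Mod. Dyn.* 1 (2007), 689–718; arXiv:math/0702465.
- [JFGS] B. L. G. Jonsson, J. Fröhlich, S. Gustafson, I. M. Sigal, Long time motion of NLS solitary waves in a confining potential, arXiv:math-ph/0503009.
- [JKL] J. Jendrej, M. Kowalczyk, A. Lawrie, Dynamics of strongly interacting kink-antikink pairs for scalar fields on a line, arXiv:1911.02064.
- [KS] V. I. Karpman, V. V. Solov'ev, A perturbational approach to the two-soliton systems, *Physica D* 3 (1981), 487–502.
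- [KT] H. Koch, D. Tataru, Multisolitons for the cubic NLS in 1-d and their stability, arXiv:2008.13352.
- [MMT] Y. Martel, F. Merle, T.-P. Tsai, Stability in $H^1$ of the sum of $K$ solitary waves for some nonlinear Schrödinger equations, *Duke Math. J.* 133 (2006), 405–466.
- [Mo] A. Moutinho, Collision of two solitons for 1d nonlinear Schrödinger equation with the same mass, arXiv:2403.12336.
- [N] T. V. Nguyen, Existence of multi-solitary waves with logarithmic relative distances for the NLS equation, arXiv:1611.08869.
- [W] M. I. Weinstein, Modulational stability of ground states of nonlinear Schrödinger equations, *SIAM J. Math. Anal.* 16 (1985), 472–491.
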